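\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hO}{\widehat{O}}
\DeclareMathOperator{\den}{den}

\title{Removing Additive Structure from $3$SUM at a Small Cost in the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xu [STOC'23] reduced $3$SUM to $3$SUM on Sidon sets. Now that $3$SUM is known to be truly subquadratic, the value of such a reduction lies in how much of a speed-up it transfers. Their proof turns an $O(N^{2-\eps})$-time algorithm for Sidon sets into a saving of less than $\eps/10^4$ in the exponent of $3$SUM. We obtain a saving of $\eps/(2+2\eps)$, for the same input range, and even for All-Numbers $3$SUM.
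\begin{itemize}
\item The leading constant $1/2$ is the best possible for reductions that encode each number separately and leave few enough additive quadruples to delete.
\item The reduction extends to $B_h$ sets for every $h\ge3$, with a saving of $\eps/(2h-1+2\eps)$.
\end{itemize}
The main tool is an energy reduction that does not use the Balog--Szemer\'edi--Gowers theorem. For every $1\le L\le n$, it lowers the additive energy of a $3$SUM instance to $n^{2+o(1)}L$ in time $n^{2+o(1)}/\sqrt L$, only by deleting elements.
\end{abstract}

\section{Introduction}

The $3$SUM problem asks whether a set of $n$ integers contains $a,b,c$ with $a+b+c=0$. A set is a \emph{Sidon set} if $a+b=c+d$ holds in it only when $\{a,b\}=\{c,d\}$. The main theorem of Jin and Xu \cite[Theorem 1.1]{JX23} states that, under the $3$SUM hypothesis, $3$SUM needs $N^{2-o(1)}$ time on Sidon sets of $N$ integers from $[-N^{3+\delta},N^{3+\delta}]$. Abboud, Bringmann and Fischer \cite{ABF23} independently proved hardness for sets of nearly minimal additive energy.

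Alman and Vassilevska Williams \cite{AV26} have since refuted the $3$SUM hypothesis, and further work \cite{CIMY26,Car26} has brought the running time down to $O(n^{1.921})$. The conditional lower bound is therefore vacuous. The reduction behind it still relates the exponents of the two problems, but only weakly. Its queries have size below $n^{1/1000}$, and an $O(N^{2-\eps})$-time algorithm for them saves less than $\eps/10^4$ in the exponent of $3$SUM (see the parameter $\gamma$ in \cite[Section 4.1]{JX23}).

Those constants were not optimized, but much of the loss comes from the method. It handles a set of additive energy $n^3/K$ by extracting a subset of small doubling with the Balog--Szemer\'edi--Gowers (BSG) theorem. It then runs an algorithm whose cost is at least $n^{3/2}$ times the doubling constant. Even with the best known doubling bound $K^4$ \cite{RS23,Son26}, this is subquadratic only for $K<n^{1/8}$, whereas $K$ can be as large as $\Theta(n)$.

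\begin{quote}\centering\em
Question: How much of a speed-up for $3$SUM on Sidon sets carries over to arbitrary sets?
\end{quote}

\subsection{Our Results}

\paragraph{$3$SUM on Sidon sets.}
At least a quarter of the saving carries over, and the fraction tends to one half as the saving tends to zero. This holds even for \emph{All-Numbers $3$SUM}, in which we are given sets $A,B,C$ and must decide for every $c\in C$ whether $-c\in A+B$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and $\delta>0$. Suppose that $3$SUM on Sidon sets of $N$ integers from $[-N^{3+\delta},N^{3+\delta}]$ can be solved in $O(N^{2-\eps})$ time. Then $3$SUM and All-Numbers $3$SUM on $n$ integers of magnitude $n^{O(1)}$ can be solved in randomized time
\[ n^{2-\frac{\eps}{2+2\eps}+o(1)}. \]
More precisely, for every integer $s\in[n^{1/4},n^{1/2}]$ there is a reduction that runs in time $n^{3/2+o(1)}s$ and queries $n^{2+o(1)}/s^2$ such Sidon sets, each of size $\Theta(s)$.
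\end{theorem}

This contains \cite[Theorem 1.1]{JX23}, and it has consequences beyond the known algorithms. Exponents $1.8$, $1.5$ and $1$ on Sidon sets would give exponents $23/12<1.917$, $11/6$ and $7/4$ on all sets. For comparison, the usual reduction from All-Numbers $3$SUM to \emph{unrestricted} $3$SUM (see \cite{VW18}) makes about $n$ queries of size $\sqrt n$, and so saves $\eps/2$. To first order in $\eps$, requiring the queries to be Sidon sets costs nothing.

\paragraph{Longer relations.}
A set is a \emph{$B_h$ set} if different multisets of $h$ of its elements have different sums. Sidon sets are the case $h=2$.

\begin{theorem}\label{thm:bh}
Let $h\ge3$, $0<\eps\le1$ and $\delta>0$. If $3$SUM on $B_h$ sets of $N$ integers from $[-N^{2h+\delta},N^{2h+\delta}]$ can be solved in $O(N^{2-\eps})$ time, then All-Numbers $3$SUM can be solved in randomized time $n^{2-\eps/(2h-1+2\eps)+o(1)}$.
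\end{theorem}

\paragraph{Energy reduction.}
The \emph{additive energy} $E(S)$ counts the solutions of $a+b=c+d$ in $S$. It lies between $|S|^2$ and $|S|^3$. Both theorems rest on an algorithm that works throughout this range.

\begin{theorem}\label{thm:energy}
Given a set $S$ of $n$ integers of magnitude $n^{O(1)}$ and $1\le L\le n$, a randomized algorithm running in time $n^{2+o(1)}/\sqrt L$ finds $S^*\subseteq S$ with $E(S^*)\le n^{2+o(1)}L$, and decides whether some $3$SUM solution in $S$ uses an element outside $S^*$.
\end{theorem}

Thus energy $n^{2+2\eta+o(1)}$ is reached in time $n^{2-\eta+o(1)}$, for every $0\le\eta\le1/2$. The corresponding deletion steps of \cite{JX23,ABF23} reach energy $n^{3-c}$ for a small constant $c$.

\paragraph{A limit of the method.}
We do not prove that $3$SUM has the same exponent on Sidon sets as on arbitrary sets. Proposition~\ref{prop:barrier} shows that this would need a different kind of reduction. If each number is encoded separately, and no query has many more nontrivial additive quadruples than elements, then the saving is at most $\eps/2$.

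\subsection{Technical Overview}

\paragraph{Sets of high energy.}
Suppose that $A$ has energy about $n^2L$, and put $R=\sqrt L$. We hash linearly into a group of size about $n^2/R$ and count by FFT, for each $c$, the triples $(a,b,c)$ whose sum hashes to zero. To recover the true count we must list and subtract the false positives. Since the hash function is random, we may ignore all pairs $(a,b)$ whose sums lie in a fixed set of about $n^2/R$ values: a given $c$ is unlikely to collide with any of them.

For the other pairs we meet in the middle. Write $a=a'+x$, where $a'\in A$ and $x$ is a popular difference, and match $a'+b$ against $-(x+c)$. High energy provides many choices of $a'$, so it is enough to search a small random slice of the group. The search is slow if the sums $a'+b$ are themselves popular, so we must use unpopular ones. Some pairs $(a,b)$ have too few of these. We show that they are rare enough to be ignored as well. At no point do we need a subset of small doubling.

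\paragraph{Sets of low energy.}
Once every element lies in $O(nL)$ quadruples, we hash into buckets of size $s=\sqrt{n/L}$ and delete the elements of all surviving quadruples. Solving for the deleted elements by brute force, as in \cite{JX23}, would use up the saving. We show instead that, with constant probability, a fixed solution either survives or can be read off from a deleted quadruple.

\subsection{Further Related Works}

Chan and Lewenstein \cite{CL15} first applied the BSG theorem to $3$SUM. Fischer, Jin and Xu \cite{FJX25} derandomized the BSG-based energy reduction and extended the small-doubling algorithm to counting. Majdoddin \cite{Maj26} studies how much of the saving is kept by reductions from $3$SUM to Set Disjointness.

Several of our ingredients are borrowed. Kasliwal, Polak and Sharma \cite{KPS25} subtract listed false positives from an FFT count, in a setting where the list is computed during quadratic-time preprocessing. Restricting the meeting point to a random residue class appears in \cite[Section 3.3]{JX23} and in the representation technique of \cite{HJ10}. The sets $S\cap(S+x)$ are a standard tool for studying energy, as in \cite{KK10}. Passing to digit vectors is also standard \cite{ALW14,ABF23}. Section~\ref{sec:sidon} follows the hash-and-delete plan of \cite{JX23}, which builds on the self-reduction of \cite{BDP08} and on the use of Behrend's spheres \cite{Beh46} in \cite{DGS20}.

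\subsection{Paper Organization}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}, and Section~\ref{sec:sidon} proves Theorems~\ref{thm:main} and~\ref{thm:bh}. Section~\ref{sec:barrier} proves the barrier, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definitions}

A \emph{solution} of an instance $(A,B,C)$ is a triple in $A\times B\times C$ with sum zero. We let $n$ bound $|A|+|B|+|C|$ and assume that it is large. One-set $3$SUM is the case $A=B=C$.

We use the word RAM with $O(\log n)$-bit words and write $\hO(T)$ for $T\cdot n^{o(1)}$. Running times and numbers of queries are expected values. Algorithms are correct \emph{with high probability} (w.h.p.), meaning $1-n^{-c}$ for any desired constant $c$. All our subroutines take polynomial time in the worst case, so their failures do not affect the expected time. The algorithms assumed in Theorems~\ref{thm:main} and~\ref{thm:bh} may have bounded error, which we reduce by repetition.

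\subsection{Vectors and Linear Hashing}

Fix a prime $p=\Theta(2^{\sqrt{\log n}})$. We work in spaces $V=\F_p^d$ with $d=O(\sqrt{\log n})$, so that $p^{O(1)}2^{O(d)}=n^{o(1)}$. A \emph{cap} is a subset of $V$ with no three distinct points on a line.

\begin{lemma}\label{lem:digits}
All-Numbers $3$SUM over the integers reduces in time $\hO(n)$ to $n^{o(1)}$ instances over $V$ in which each of $A,B,C$ is a cap.
\end{lemma}
\begin{proof}
Let the input lie in $[-U,U]$ and put $q=\lfloor\sqrt p/2\rfloor$. Let $\phi(x)\in\{0,\dots,q-1\}^d$ be the vector of base-$q$ digits of $x+U$. Then $a+b+c=0$ if and only if $\tau=\phi(a)+\phi(b)+\phi(c)$ satisfies $\sum_i\tau_iq^i=3U$. At most $3^d$ vectors $\tau\in\{0,\dots,3q-1\}^d$ satisfy this equation, because $\tau_0,\dots,\tau_{i-1}$ determine $\tau_i$ modulo $q$. For each of them we take the instance $(\phi(A),\phi(B),\phi(C)-\tau)$. As $3q\le p$, reducing it modulo $p$ does not change its solutions.

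Now split each of the three sets into at most $dq^2$ classes according to $\|\phi(x)\|_2^2$, and take all triples of classes. Three distinct points of one class lie on a sphere, so their two difference vectors have a nonzero $2\times2$ minor. Its absolute value is below $2q^2<p$, so the points are not collinear over $\F_p$.
\end{proof}

Let $m$ be a power of $p$. A \emph{random linear map with $m$ values} is a uniformly random linear map $g\colon V\to\F_p^{\log_pm}$. It sends linearly independent vectors to independent uniform values.

For $\rho>0$, a \emph{random $\rho$-slice} is a set $W=\{v:g(v)=y\}$. Here $m$ is the largest power of $p$ not exceeding $\max\{1,1/\rho\}$, and $y$ is uniform and independent of $g$. We use the following facts.
\begin{itemize}
\item The events $v\in W$ are pairwise independent and have probability $1/m\in[\min\{1,\rho\},\,p\rho]$.
\item By the second moment method, among at least $m$ pairwise independent events of probability $1/m$, some event occurs with probability at least $1/2$.
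\item By sorting on $g$, the pairs of $X\times Y$ with sum in $W$ can be listed in time $\hO(|X|+|Y|+\text{output})$.
\end{itemize}
Convolutions of multisets of size at most $n$ in $\F_p^\mu$, where $\mu=O(\sqrt{\log n})$, take time $\hO(n+p^\mu)$. It suffices to write vectors as integers in base $2p$ and apply the FFT.

\subsection{Additive Combinatorics}

For $a\in S\subseteq V$, let
\[ F_S(a)=|\{(u,v,w)\in S^3:a+u=v+w\}|. \]
Then $E(S)=\sum_{a\in S}F_S(a)$, and $F_S(a)$ can only decrease when $S$ shrinks.

\begin{lemma}\label{lem:fourier}
Let $S\subseteq V$ have size at most $n$, let $\beta_1,\dots,\beta_j\in\F_p\setminus\{0\}$, and let $y\in V$. The equation $\sum_i\beta_iu_i=y$ has at most $\sqrt{nE(S)}$ solutions in $S^j$ if $j=3$, and at most $n^{j-4}E(S)$ if $j\ge4$.
\end{lemma}
\begin{proof}
The count is at most the average over $\xi$ of $\prod_i|\widehat{1_S}(\beta_i\xi)|$. By H\"older's inequality this is at most the average of $|\widehat{1_S}|^j$. The latter equals $|S|$ for $j=2$ and $E(S)$ for $j=4$. Use Cauchy--Schwarz for $j=3$, and $|\widehat{1_S}|\le n$ for $j>4$.
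\end{proof}

\section{Reduction to Low-Energy $3$SUM}\label{sec:energy}

\subsection{Overview}

\begin{definition}
Let $1\le L\le n$. A set $A$ is \emph{$L$-structured}, with \emph{witness} $S$, if $A\subseteq S\subseteq V$, $|S|\le n$, and
\[ F_S(a)\ge nL\ \text{ for all }a\in A,\qquad F_S(a)\le6nL\ \text{ for all }a\in S. \]
\end{definition}

Every subset of an $L$-structured set is $L$-structured with the same witness. We need two lemmas, of which the second is the main one.

\begin{lemma}[Decomposition]\label{lem:decomp}
Given $S\subseteq V$ of size at most $n$ and $1\le L\le n$, in time $\hO(n^2/L)$ we can partition $S$ into a set $S^*$ and $O(\log n)$ further pieces. W.h.p., $F_{S^*}(a)\le3nL$ for all $a\in S^*$, and each further piece is $L'$-structured for a known $L'\in[L,n]$ and a known witness.
\end{lemma}

\begin{lemma}[Counting with one structured set]\label{lem:count}
Given an $L$-structured set $A$ with its witness, and arbitrary $B,C\subseteq V$ of size at most $n$, in time $\hO(n^2/\sqrt L)$ we can compute w.h.p.\ the number of solutions through every element of $A$, of $B$ and of $C$.
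\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Use $\phi$ and the vectors $\tau$ from the proof of Lemma~\ref{lem:digits}. Apply Lemma~\ref{lem:decomp} to $\phi(S)$, and let $\phi(S^*)$ be the set that remains. For every structured piece $P$ and every $\tau$, apply Lemma~\ref{lem:count} to $(P,\phi(S),\phi(S)-\tau)$. This detects the solutions that leave $S^*$.

If $a+u=v+w$ over the integers, then $\phi(a)+\phi(u)-\phi(v)-\phi(w)$ is one of at most $4^d$ vectors, by the same count as for $\tau$. Lemma~\ref{lem:fourier} gives $E(S^*)\le4^dE(\phi(S^*))\le4^d\cdot3n^2L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $L'$ run in decreasing order through the numbers $2^iL\le n$ with $i\ge0$. We maintain that $F_S\le6nL'$ on the current set $S$ at the start of each round. This holds initially, since $L'>n/2$ and $F_S\le n^2$.

For each $a\in S$, sample $O((n/L')\log n)$ pairs $(v,w)\in S^2$ and test whether $v+w-a\in S$. By the Chernoff bound, this estimates $F_S(a)$ within $\pm nL'$ w.h.p. The elements with estimate at least $2nL'$ form an $L'$-structured piece with witness $S$, and we remove them. The others have $F_S\le3nL'=6n(L'/2)$. This maintains the invariant, and after the last round it is the required bound.
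\end{proof}

\subsection{Counting Solutions with One Structured Set}

Fix $A,S,B,C,L$ as in Lemma~\ref{lem:count}, with $A\ne\emptyset$. Put
\[ R=\sqrt L,\qquad J=\lceil\log_2R\rceil,\qquad w_j=2^{-j},\qquad\gamma=10^{-3}. \]
Note that $w_jL\ge R$ for $j<J$, that $w_J\le1/R$, and that $n^2/R\ge n^{3/2}$. Let $r(x)$ be the number of pairs $(u,v)\in S^2$ with $u-v=x$.

The next lemma supplies the pairs $(a',b)$ at which we meet in the middle. It is proved in Section~\ref{sec:layers}.

\begin{lemma}[Layers]\label{lem:layers}
In time $\hO(n^2/R)$ we can build an implicit description of sets $\Delta_0,\dots,\Delta_{J-1}\subseteq A\times B$ that w.h.p.\ has the following properties.
\begin{enumerate}[(i)]
\item $|\Delta_j|\le w_jn^2$, and no vector is the sum of more than $w_jR$ pairs of $\Delta_j$.
\item There is a set $Z\subseteq V$ of size at most $(J+1)n^2/R$ such that every $(a,b)\in A\times B$ with $a+b\notin Z$ satisfies, for some $j<J$,
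\begin{equation}\label{eq:rich}
\sum_{a':\,(a',b)\in\Delta_j}r(a-a')\ \ge\ \gamma w_jnL/32.
\end{equation}
\item For any $Y\subseteq V$, given the list of all pairs of $A\times B$ with sum in $Y$, we can extract those in $\Delta_j$ in time $\hO(1)$ per listed pair.
\end{enumerate}
\end{lemma}

Fix such layers. Let $M$ be the least power of $p$ with $M\ge20(J+1)n^2/R$, and let $\pi$ be a fresh random linear map with $M$ values. A \emph{collision} is a triple $(a,b,c)\in A\times B\times C$ with $\pi(a+b+c)=0$. It is \emph{false} if $a+b+c\ne0$.

\begin{lemma}[Listing collisions]\label{lem:list}
In time $\hO(n^2/R)$ we can compute a list of collisions that, with probability $1-o(1)$, contains every collision with $a+b\notin Z$. Both the expected time and the probability include the choice of $\pi$.
\end{lemma}
\begin{proof}
Any set of more than $p^2$ points contains four affinely independent ones. Hence, except with probability $n^4/M^3=o(1)$, every fiber of $\pi$ contains at most $p^2$ elements of $A$. In this case we call $\pi$ \emph{good}.

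\emph{Algorithm.} Do the following for each $j<J$. Put $t_0=\gamma w_jL/64=\Omega(R)$, and let $t$ range over the $\ell=O(\log n)$ numbers $2^it_0\le n$ with $i\ge0$. Let $P_t$ be the set of differences of $O((n^2/t)\log n)$ random pairs from $S^2$. W.h.p.\ it contains every $x$ with $r(x)\ge t$. Put
\[ k_t=\frac{t_0n}{2t\ell},\qquad \rho=\frac{p^2}{k_t}=\hO\Big(\frac{t}{w_jnL}\Big). \]
Repeat the following $O(\log n)$ times, each time with a new random $\rho$-slice $W$ of the codomain of $\pi$.
\begin{enumerate}
\item List the pairs $(a',b)\in A\times B$ with $\pi(a'+b)\in W$. Keep those in $\Delta_j$, using (iii).
\item List the pairs $(x,c)\in P_t\times C$ with $-\pi(x+c)\in W$.
\item For every match $\pi(a'+b)=-\pi(x+c)$ between the two lists, output $(a'+x,b,c)$ if $a'+x\in A$.
\end{enumerate}

\emph{Correctness.} Every output is a collision. Suppose that $\pi$ is good, and let $(a,b,c)$ be a collision that satisfies \eqref{eq:rich} for $j$. The right side of \eqref{eq:rich} is $2t_0n$, and the terms smaller than $t_0$ contribute at most $t_0n$. So for some $t$ there are at least $k_t$ elements $a'$ with $(a',b)\in\Delta_j$ and $t\le r(a-a')<2t$. They give at least $\max\{1,1/\rho\}$ distinct values $\pi(a'+b)$. Thus $W$ contains one of these values with probability at least $1/2$, and then $(a,b,c)$ is output with $x=a-a'$. A union bound over the collisions finishes the argument.

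\emph{Running time.} Sampling $P_t$ takes time $\hO(n^2/t_0)=\hO(n^2/R)$. In expectation, Step 1 lists $\hO(\rho n^2)=\hO(tn/(w_jL))$ pairs, and Step 2 lists $\hO(\rho n|P_t|)=\hO(n^2/(w_jL))$ pairs. Both numbers are $\hO(n^2/R)$.

For Step 3, fix $(x,c)\in P_t\times C$. By (i), at most $w_jR$ pairs of $\Delta_j$ have sum exactly $-(x+c)$. Every other pair of $\Delta_j$ matches $(x,c)$ with probability $1/M$, which adds at most $w_jn^2/M\le w_jR$ pairs in expectation. Since $W$ is independent of $\pi$, the expected number of matches is at most
\[ p\rho\cdot n|P_t|\cdot2w_jR=\hO(n^2R/L)=\hO(n^2/R).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Build the layers once, and then run $O(\log n)$ independent trials. A trial draws $\pi$, runs Lemma~\ref{lem:list}, and removes duplicates from the list. It also counts the collisions through every $c\in C$ with one convolution, in time $\hO(M)$. Subtracting the listed false collisions through $c$ gives an upper bound on the number of solutions through $c$. The bound is exact if and only if all false collisions through $c$ were listed. In that case we call the trial \emph{clean} for $c$.

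A trial is clean for $c$ if Lemma~\ref{lem:list} succeeds and no $z\in Z\setminus\{-c\}$ has $\pi(z+c)=0$. The set $Z$ was fixed before $\pi$ was drawn, so this has probability at least $1-o(1)-|Z|/M\ge1/2$. W.h.p.\ every $c$ therefore has a clean trial. Its smallest upper bound is then the true count, and any trial attaining that bound is clean for $c$.

Assign each $c$ to one such trial. If $C'$ is the set assigned to a trial, then its list contains all false collisions in $A\times B\times C'$. Two more convolutions and subtractions count the solutions in $A\times B\times C'$ through every $a$ and every $b$. We add these counts over the trials.
\end{proof}

\subsection{Constructing the Layers}\label{sec:layers}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
The \emph{cluster} with index $x\in V$ is $S_x=S\cap(S+x)$. It has size $r(x)$ and can be computed in time $\hO(n)$. Clusters with different indices are regarded as different. Each $a\in S$ lies in $|S|$ clusters, and for $a,a'\in S$,
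\begin{equation}\label{eq:clusters}
\sum_{x:\,a\in S_x}r(x)=F_S(a),\qquad |\{x:a,a'\in S_x\}|=r(a-a').
\end{equation}
Call a cluster \emph{large} if its size is at least $L/2$. By \eqref{eq:clusters}, the large clusters containing a given $a\in A$ have total size at least $nL/2$.

We define sets
\[ A\times B=\Gamma_0\supseteq\Delta_0\supseteq\Gamma_1\supseteq\dots\supseteq\Delta_{J-1}\supseteq\Gamma_J, \]
maintaining $|\Gamma_j|\le w_jn^2$. Consider stage $j<J$. A vector is \emph{heavy} if it is the sum of more than $w_jR$ pairs of $\Gamma_j$. There are at most $n^2/R$ heavy vectors. Let $\Delta_j$ consist of the pairs of $\Gamma_j$ whose sum is not heavy. This gives (i). For a large cluster $S_x$ and $b\in B$, put
\[ \den(x,b)=|\{a'\in S_x:(a',b)\in\Delta_j\}|\,/\,r(x). \]

\emph{Sampling clusters.} Let $\lambda$ be a large constant times $\log n$. Draw $\lceil\lambda|S|^2/(nL)\rceil$ fresh random pairs $(u,v)\in S^2$, compute the clusters $S_{u-v}$, and keep the large ones, with multiplicity. This takes time $\hO(n^2/L)$. Since $|S|^2\ge nL$, a fixed family of large clusters of total size $T$ receives between $\lambda T/(nL)$ and $2\lambda T/(nL)$ samples in expectation. By the Chernoff bound, the following hold w.h.p.
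\begin{enumerate}[(a)]
\item Every $a\in A$ lies in at least $\lambda/4$ sampled clusters, and every $a\in S$ lies in at most $24\lambda$.
\item For every $(a,b)\in A\times B$, consider the large clusters $S_x\ni a$ with $\den(x,b)\ge\gamma w_j$. If they receive at least $\lambda/8$ samples, then their total size is at least $nL/32$.
\end{enumerate}

\emph{Settling pairs.} We store a table that \emph{marks} some of the sampled clusters for each $b\in B$. A sampled cluster $S_x$ must be marked for $b$ if $\den(x,b)\ge2\gamma w_j$, and must not be marked if $\den(x,b)<\gamma w_j$. We compute this table below. A pair $(a,b)\in\Delta_j$ is \emph{settled} if $a$ lies in at least $\lambda/8$ sampled clusters marked for $b$. Let $\Gamma_{j+1}$ be the set of unsettled pairs of $\Delta_j$.

By (a), for every unsettled pair $(a,b)$, the element $a$ lies in at least $\lambda/8$ sampled clusters that are unmarked for $b$. Also by (a), the sampled clusters have total size at most $24\lambda n$. Double counting gives
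\[ |\Gamma_{j+1}|\cdot\lambda/8\le|B|\cdot2\gamma w_j\cdot24\lambda n. \]
Hence $|\Gamma_{j+1}|\le384\gamma w_jn^2\le w_{j+1}n^2$, as required.

For a settled pair $(a,b)$, \eqref{eq:clusters} and (b) give
\[ \sum_{a':\,(a',b)\in\Delta_j}r(a-a')=\sum_{x:\,a\in S_x}|\{a'\in S_x:(a',b)\in\Delta_j\}|\ge\gamma w_j\cdot nL/32. \]
Let $Z$ consist of the heavy vectors of all stages and the sums of the at most $n^2/R$ pairs in $\Gamma_J$. Every pair with sum outside $Z$ is settled at some stage. This proves (ii).

\emph{Extracting a layer.} Suppose we have all pairs of $\Gamma_i$ with sum in $Y$. Sorting by sum shows which of these sums are heavy, and so gives the pairs of $\Delta_i$ with sum in $Y$. At most $24\lambda$ lookups per pair in the table of stage $i$ then give those of $\Gamma_{i+1}$. Iterating from $i=0$ proves (iii). Extracting $\Delta_j$ uses only the tables of the stages before $j$.

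\emph{Computing the table.} Draw a random $\rho$-slice $W$ of $V$ with $\rho=100/(\gamma R)$, and let $\rho'$ be the probability that it contains a given vector. List the pairs of $A\times B$ with sum in $W$, and extract those in $\Delta_j$. For every sampled cluster $S_x$ and every $b$, count the extracted pairs $(a',b)$ with $a'\in S_x$. Each pair updates at most $24\lambda$ counters, so this takes time $\hO(n^2/R)$.

If $\rho'=1$, the counters give the densities exactly. Otherwise, put $\theta=\rho'\gamma w_jr(x)$. As $w_jr(x)\ge R/2$, we have $\theta\ge50$. The counter of $(x,b)$ is a sum of pairwise independent indicators, with mean $\rho'\den(x,b)r(x)$. By Chebyshev's inequality, comparing it with $3\theta/2$ distinguishes mean at least $2\theta$ from mean below $\theta$, with error at most $8/\theta<1/4$. A majority vote over $O(\log n)$ slices gives a correct table w.h.p.
\end{proof}

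\section{Reduction to $3$SUM on Sidon Sets}\label{sec:sidon}

By Lemma~\ref{lem:digits}, it is enough to solve All-Numbers $3$SUM for caps $A,B,C\subseteq V$. Apply Lemma~\ref{lem:decomp} to $A\cup B\cup C$, with a parameter $L$ chosen later. For each structured piece $P$, apply Lemma~\ref{lem:count} to $(P\cap A,B,C)$, $(P\cap B,A,C)$ and $(P\cap C,A,B)$. In time $\hO(n^2/\sqrt L)$, this accounts for all solutions that meet a structured piece. After discarding these pieces, we may assume that $S=A\cup B\cup C$ satisfies
\begin{equation}\label{eq:low}
F_S(u)\le3nL\ \text{ for all }u\in S,\qquad\text{and hence}\qquad E(S)\le3n^2L.
\end{equation}

\subsection{The Self-Reduction}

Fix $h\ge2$ and an integer $s$ with $n^{\Omega(1)}\le s\le\sqrt n$. Let $m=\hO(n/s)$ be a power of $p$, and let $\nu$ satisfy $s^3\le p^\nu\le n^{O(1)}$. Elements of different sets are regarded as different even if they are equal as vectors.

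\begin{definition}[Small instances]\label{def:self}
Draw independent random linear maps $g$ with $m$ values and $f$ with $p^\nu$ values. Split $A$ into buckets $A_i=A\cap g^{-1}(i)$, and split $B$ and $C$ in the same way. Empty every bucket that has more than $s$ elements.

Let $D$ be a set of $s$ \emph{dummies}. Formally these are new basis vectors adjoined to $V$. We store only their values under $f$, which are independent and uniform. The $m^2$ \emph{small instances} are indexed by pairs $(i,j)$ and have the four \emph{parts} $A_i$, $B_j$, $C_{-i-j}$ and $D$.
\end{definition}

The dummies keep each query large compared with the range of its integers. A \emph{false solution} of a small instance is a triple from its first three parts with $f(a+b+c)=0$ and $a+b+c\ne0$. A \emph{relation} is a nonzero choice of integer coefficients $\beta_u$ for its elements such that
\[ \sum_u|\beta_u|\le2h,\qquad\text{the coefficients sum to zero on each part},\qquad f\Big(\sum_u\beta_uu\Big)=0. \]

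\begin{lemma}[Making the queries]\label{lem:query}
Suppose that some small instances are dropped and some elements are deleted from the others, each of which keeps at least $s/2$ dummies. Using an algorithm for $3$SUM on $B_h$ sets, we can report elements of $C$ with the following guarantees.
\begin{enumerate}[(i)]
\item Every reported element lies in a solution. An element $c$ is reported if some small instance without relations has a solution through $c$ and no false solution through $c$.
\item There are $\hO(n^2/s^2)$ queries, and the remaining work takes time $\hO(n^2/s)$.
\item Each query has between $s/2$ and $4s$ integers of magnitude $\hO(p^\nu)$. The queries made for a small instance without relations are $B_h$ sets.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Encoding.} Let $\psi(u)$ be the integer whose digits in base $(h+1)p$ are the coordinates of $f(u)$, taken in $\{0,\dots,p-1\}$. It is less than $Q=((h+1)p)^\nu=\hO(p^\nu)$. Sums of at most $h+1$ such integers produce no carries. Let $\Theta$ be the set of the $3^\nu$ integers in $[0,Q)$ whose digits lie in $\{0,p,2p\}$. Then $f(a+b+c)=0$ if and only if $\psi(a)+\psi(b)+\psi(c)\in\Theta$.

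Put $H=10h$ and $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=HQ\cdot(1,\,H,\,-1-H,\,H^2)$. Take $\theta\in\Theta$, subsets $A',B',C'$ of the first three parts, and the set $D'$ of remaining dummies. The corresponding query is
\[ T=(\psi(A')+\alpha_1)\cup(\psi(B')+\alpha_2)\cup(\psi(C')-\theta+\alpha_3)\cup(\psi(D')+\alpha_4). \]
Consider a vanishing signed sum of at most $2h$ encoded elements, and let $\sigma_i$ be the sum of the signs on part $i$. Every element is within $Q$ of its shift $\alpha_i$, and the shifts are multiples of $HQ$. It follows that
\[ (\sigma_1-\sigma_3)+(\sigma_2-\sigma_3)H+\sigma_4H^2=0. \]
The three coefficients have magnitude at most $2h<H$, so $\sigma_1=\sigma_2=\sigma_3$ and $\sigma_4=0$.

For a $3$SUM solution in $T$ this gives $\sigma=(1,1,1,0)$. So these solutions correspond to the triples in $A'\times B'\times C'$ with $\psi(a)+\psi(b)+\psi(c)=\theta$. For an equality between the encoded sums of two multisets of size $h$, it gives $\sigma=0$. The shifts and $\theta$ then cancel, and the absence of carries shows that the two multisets have the same sum under $f$. They are therefore equal or differ by a relation. If there are no relations, the encoding is thus injective and $T$ is a $B_h$ set.

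\emph{Searching.} Skip any small instance in which $f$ is not injective on $D'$, since it has a relation. For every other small instance and every $\theta$, query all its elements except those of $C$ that are already reported. While the answer is yes, find a triple by binary search in each of the first three parts, with $O(\log n)$ queries. If the triple is a solution, report its element $c$. If it is a false solution, delete its element $c$ from this small instance. Then query again.

On an instance with relations the assumed algorithm may misbehave. We stop it at its time limit, and we move to the next $\theta$ if the search returns neither a solution nor a false solution.

Properties (i) and (iii) follow. At most $n$ searches find a solution. Each small instance has at most $s^3/p^\nu\le1$ false solutions in expectation. So there are $\hO(n+m^2)=\hO(n^2/s^2)$ queries, and each takes time $\hO(s)$ to prepare.
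\end{proof}

\subsection{Sidon Sets}

Take $h=2$ and $L=n/s^2$, and let $\kappa$ be a large constant. Let $m$ and $p^\nu$ be the least powers of $p$ with $m\ge\kappa n/s$ and $p^\nu\ge\kappa s^3$.

A \emph{conflict} in a small instance consists of two different ordered pairs $(u,u')$ and $(v,v')$, each made of two distinct elements of one part, with $f(u-u')=f(v-v')$. An instance without conflicts has no relations. In particular, if $f(u)=f(u')$ within a part, then $(u,u')$ and $(u',u)$ form a conflict.

A conflict is \emph{genuine} if $u-u'=v-v'$, and \emph{accidental} otherwise. Genuine conflicts contain no dummies. The four elements of a genuine conflict are distinct, because a cap contains no three-term progression.

\begin{lemma}\label{lem:conflicts}
All conflicts of all small instances can be listed in time $\hO(n^2/s)$.
\end{lemma}
\begin{proof}
We first bound their expected number. There are at most $m^2(4s)^4/p^\nu=\hO(n^2/s)$ accidental conflicts.

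There are $O(E(S))$ candidates for a genuine conflict. If the two pairs come from different sets, the candidate needs $g(u-u')=0$. This has probability $1/m$, and the candidate then appears in at most one small instance. If the pairs come from the same set, the non-collinear points $u,u',v$ must share a bucket. This has probability $1/m^2$, and the candidate then appears in at most $m$ small instances. By \eqref{eq:low}, the total is $O(E(S)/m)=O(n^2/s)$.

To list the conflicts, form the $O(ns)=O(n^2/s)$ ordered pairs inside the buckets and inside $D$. Sort them by $f(u-u')$, then by set, then by bucket. Among the pairs with a common value, combine those from different sets and those from the same bucket, treating $D$ as one bucket. Each such combination is a conflict in at least one small instance, and the bucket indices show in which ones. The work after sorting is therefore near-linear in the output.
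\end{proof}

One \emph{round} of the reduction consists of the following steps.
\begin{enumerate}
\item Generate the small instances and list their conflicts.
\item For every conflict, and every two of its elements from different sets among $A,B,C$, look up whether they extend to a solution. If so, report the element of $C$ in that solution.
\item From every small instance delete all elements of its conflicts. Drop the instance if fewer than $s/2$ dummies remain. Apply Lemma~\ref{lem:query}.
\end{enumerate}

\begin{lemma}\label{lem:survive}
For every solution $(a,b,c)$, a round reports $c$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Consider the small instance with index $(g(a),g(b))$. We show that each of the following events has probability $O(1/\kappa)$.

\emph{The bucket of $a$, $b$ or $c$ is emptied.} Each of these buckets has at most $n/m\le s/\kappa$ other elements in expectation, so Markov's inequality applies.

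\emph{One of $a,b,c$, or more than half of $D$, lies in accidental conflicts, or $c$ lies in a false solution.} Condition on $g$. A fixed element lies in $O(s^3/p^\nu)=O(1/\kappa)$ accidental conflicts and false solutions in expectation. Markov's inequality applies again.

\emph{Some genuine conflict contains exactly one of $a,b,c$.} By symmetry, let the conflict be $(a,u'),(v,v')$. Let $e$ be the one of $a,b,c$ that belongs to the same set as $v$ and $v'$. Then $e,v,v'$ are distinct points of a cap, so $v-e$ and $v'-e$ are linearly independent. Both must lie in $\ker g$, which has probability $1/m^2\le1/(\kappa^2nL)$. Since $a+v'=u'+v$, there are at most $3F_S(a)\le9nL$ candidates. A union bound gives the claim.

Suppose that none of these events occurs. If some conflict contains two of $a,b,c$, then Step 2 reports $c$. Otherwise $a,b,c$ and at least half of $D$ survive Step 3, and Lemma~\ref{lem:query} reports $c$.
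\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $O(\log n)$ rounds. By Lemma~\ref{lem:survive}, w.h.p.\ exactly the elements of $C$ that lie in solutions are reported. There are $\hO(n^2/s^2)$ queries. Each is a Sidon set of size $N\in[s/2,4s]$, whose elements have magnitude $\hO(s^3)\le N^{3+\delta}$. Including the energy reduction, the remaining time is
\[ \hO(n^2/\sqrt L+n^2/s)=\hO(n^{3/2}s), \]
because $s\ge n^{1/4}$. Answering the queries takes time $\hO(n^2/s^\eps)$. The choice $s=\lceil n^{1/(2+2\eps)}\rceil$ balances the two bounds and gives the theorem.
\end{proof}

\subsection{$B_h$ Sets}

Longer relations are expensive to list. We therefore make the buckets small enough that the relevant small instance has none.

\begin{proof}[Proof of Theorem~\ref{thm:bh}]
Put $k=2h$, $s=\lfloor n^{1/(k-1+2\eps)}\rfloor$ and $L=n/s^{k-1}$. Let $m$ and $p^\nu$ be the least powers of $p$ with $m\ge p^kn/s$ and $p^\nu\ge ps^k$.

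Fix a solution $(a,b,c)$. For any other element $u$ of $A$, $B$ or $C$, let $\bar u$ be the nonzero vector $u-a$, $u-b$ or $u-c$, respectively. Call an unordered pair of such elements \emph{parallel} if their vectors are linearly dependent. Since the sets are caps, the elements of a parallel pair come from different sets. We give one procedure for each of two cases, and we run both $O(\log n)$ times.

\emph{Case 1: there are at most $m/10$ parallel pairs.} Generate the small instances and apply Lemma~\ref{lem:query} without deletions. Consider the small instance with index $(g(a),g(b))$. With probability $1-o(1)$, none of its buckets is emptied and it has no false solution. The expected number of its relations with $\sum\beta_uu\ne0$ is $O(s^k/p^\nu)=o(1)$.

A relation with $\sum\beta_uu=0$ uses no dummies. Its coefficients sum to zero on each part, so it gives a nontrivial linear dependence among the vectors $\bar u$. Hence $\ker g$ contains a minimal dependent family of $j$ such vectors, for some $2\le j\le k$. A fixed family of this kind lies in $\ker g$ with probability $m^{1-j}$.

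For $j=2$ the total probability is at most $1/10$. For $j\ge3$ there are at most $(3p)^j$ ways to choose the coefficients and the sets of origin. By Lemma~\ref{lem:fourier} and \eqref{eq:low}, the total probability is at most
\begin{align*}
(3p)^3\sqrt{3n^3L}\;m^{-2}&=O\big(p^{3-2k}\,s^{2-(k-1)/2}\big)=o(1)&&\text{for }j=3,\\
(3p)^j\,3n^{j-2}L\;m^{1-j}&=O\big(p^{j-k(j-1)}\,s^{j-k}\big)=o(1)&&\text{for }4\le j\le k.
\end{align*}
So $c$ is reported with probability at least $1/2$.

\emph{Case 2: there are more than $m/10$ parallel pairs.} Then for two of the sets, say $A$ and $B$, and some $\beta\in\F_p\setminus\{0\}$, at least $m/(30p)$ pairs $(u,v)\in A\times B$ satisfy $u-a=\beta(v-b)\ne0$. Their vectors $u-a$ are pairwise linearly independent, because $u$ determines $v$ and $A$ is a cap. A random linear map $g'$ with $m/p^2$ values therefore vanishes on one of them with probability at least $1/2$.

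The procedure draws $g'$. For every $\beta\ne0$, it lists all $(a',u,b',v)\in A^2\times B^2$ with
\[ u-a'=\beta(v-b')\in\ker g'\setminus\{0\}, \]
and tests whether $(a',b')$ extends to a solution. It does the same for the other two pairs of sets. The lists are obtained by sorting the differences inside the buckets of $g'$. By Lemma~\ref{lem:fourier}, this takes time $\hO((n^2+E(S))/m)=\hO(nLs)=\hO(n^2/s)$. It finds $(a,b,c)$ with probability at least $1/2$.

All queries have size $N=\Theta(s)$ and magnitude $\hO(s^k)\le N^{2h+\delta}$. The total time is
\[ \hO\big(n^2/\sqrt L+n^2/s^\eps\big)=\hO\big(n^{3/2}s^{(k-1)/2}+n^2/s^\eps\big)=n^{2-\eps/(k-1+2\eps)+o(1)}.\qedhere \]
\end{proof}

\section{A Barrier for Element-Wise Reductions}\label{sec:barrier}

Let $G=\Z/n^2\Z$. Form a random input $(A,B,C)$ by keeping each element of three disjoint copies of $G$ independently with probability $1/n$. Each set has expected energy $O(n^2)$, so there is no excess energy to remove.

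An \emph{element-wise query} $\varphi$ assigns pairwise disjoint finite sets of integers, possibly empty, to the elements of the three copies. The assignment need not be linear, but it is chosen without seeing the input. The queried set is the union of the sets assigned to the input elements. Let $s(\varphi)$ be its expected size. Let $v(\varphi)$ be its expected number of quadruples with $t_1+t_2=t_3+t_4$ and $\{t_1,t_2\}\ne\{t_3,t_4\}$. We say that $\varphi$ \emph{preserves} a zero-sum triple $(a,b,c)\in G^3$ if $0\in\varphi(a)+\varphi(b)+\varphi(c)$.

This models the hashing step of \cite{JX23} and of Section~\ref{sec:sidon}. Both then delete elements from every quadruple, and so rely on $v(\varphi)$ being at most about $s(\varphi)$.

\begin{proposition}\label{prop:barrier}
Let $0<\eps\le1$ and $\Lambda\ge1$. Suppose that element-wise queries $\varphi_1,\varphi_2,\dots$ together preserve at least half of the $n^4$ zero-sum triples, and that $v(\varphi_i)\le\Lambda s(\varphi_i)$ for all $i$. Then
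\[ \sum_is(\varphi_i)^{2-\eps}\ \ge\ \frac{n^{2-\eps/2}}{4\sqrt\Lambda}. \]
\end{proposition}
\begin{proof}
Fix one query $\varphi$, write $s=s(\varphi)$, and let $T$ be the number of triples that it preserves. It assigns $ns$ integers in total, so $T\le(ns)^2$.

For each preserved triple $(a,b,c)$, choose integers from $\varphi(a),\varphi(b),\varphi(c)$ with sum zero. Let $T_z$ count the triples whose third integer is $z$. Two different triples with the same $z$ have the same $c$, and so differ in both $a$ and $b$. Their first two integers give a nontrivial quadruple, which is present in the queried set with probability $n^{-4}$. Different ordered pairs of triples give different quadruples. By Cauchy--Schwarz,
\[ \Lambda s\ge n^{-4}\sum_zT_z(T_z-1)\ge n^{-4}\Big(\frac{T^2}{ns}-T\Big). \]
So either $T\le2ns$ or $T^2\le2\Lambda n^5s^2$. In both cases $T\le2\sqrt\Lambda\,n^{5/2}s$. Combining the two bounds on $T$ gives
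\[ T\le(ns)^{2(1-\eps)}\big(2\sqrt\Lambda\,n^{5/2}s\big)^\eps\le2\sqrt\Lambda\;n^{2+\eps/2}s^{2-\eps}. \]
The values of $T$ for all the queries sum to at least $n^4/2$, which proves the claim.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Does $3$SUM have the same exponent on Sidon sets as on arbitrary sets? Proposition~\ref{prop:barrier} excludes only one kind of reduction. Random-like sets in a universe of size $n^2$ are a natural first case.
\item Can the saving in Theorem~\ref{thm:main} be raised to $\eps/2$? Improving the time in Lemma~\ref{lem:count} to $\hO(n^2/L+n^{3/2})$ would give $\eps/(2+\eps)$.
\item Can the range $N^{3+\delta}$ be lowered to $N^{2+\delta}$ with a comparable saving? Jin and Xu \cite{JX23} ask a related question for Sidon Set Verification.
\end{enumerate}

\end{document}
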